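\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bE}{\mathbf E}
\newcommand{\DD}{\mathcal D^b}
\newcommand{\Dc}{\mathcal D^b_c(X)}
\newcommand{\Mc}{\mathcal M_c(X,\delta)}
\newcommand{\RR}{\mathcal R}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\TT}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\md}{\text{\rm mod-}}
\newcommand{\sct}[1]{\par\bigskip\noindent{\bf #1.}\par\nopagebreak}
\newcommand{\pt}[1]{\par\medskip\noindent{\bf #1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{Stars of Vertices and Koszul Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vybornov showed that the perverse sheaves on a finite simplicial complex are Koszul dual to the sheaves on its perverse topology, and also to the sheaves constant along its perverse simplices. We give a short proof over any field. To a simplex we attach either the intersection or the union of the open stars of its vertices, according to the sign of the perversity. The Koszul dual of a perverse sheaf is obtained by taking derived sections over these open sets. MacPherson's linear algebra description of perverse sheaves and Polishchuk's Koszulity theorem, on which the original proof depends, are obtained along the way.
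\end{abstract}

\maketitle

\section*{Introduction}

\pt{1}
A finite simplicial complex $X$ and a cellular perversity $\delta$ determine two quadratic dual algebras $A=A(X,\delta)$ and $B=B(X,-\delta)$. They also determine three categories of sheaves: the category $\Mc$ of perverse sheaves constructible along the simplices, the category $\SH(\TT(X,-\delta))$ of sheaves on the perverse topology, and the category $\SH_c(X,-\delta)$ of sheaves constant along the $\delta$-perverse simplices. All definitions are recalled in the text.

Our subject is the main result of [Vyb2], Theorems D1 and D2 of that paper (see also [Vyb1]). We state it together with the results that give the words ``Koszul dual'' their meaning, and we keep the lettering of [Vyb2].

\begin{stmt}{Theorem B (Vybornov)}
There are equivalences $\SH(\TT(X,-\delta))\simeq\md B\simeq\SH_c(X,-\delta)$.
\end{stmt}

\begin{stmt}{Theorem C (MacPherson)}
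There is an equivalence $\Mc\simeq\md A$.
\end{stmt}

\begin{stmt}{Theorem D (Polishchuk, Vybornov)}
The algebras $A$ and $B$ are Koszul, and the Koszul duality functors $K,K':\DD(\md A)\to\DD(\md B)$ are equivalences. Each of them therefore induces equivalences of triangulated categories
\[
\DD(\Mc)\xrightarrow{\ \sim\ }\DD(\SH(\TT(X,-\delta))),\qquad
\DD(\Mc)\xrightarrow{\ \sim\ }\DD(\SH_c(X,-\delta)).
\]
\end{stmt}

We prove all three theorems.

\pt{2}
The proof in [Vyb2] rests on [Pol] and [BGSo]. One classifies the simple perverse sheaves, computes their Ext algebra, and proves separately that this algebra is Koszul. One then reconstructs $\Mc$ by means of a weight filtration, and applies the duality theorem [BGSo, 2.12.6]. The separate proof of Koszulity can be traded for the equivalence $\DD(\Mc)\simeq\Dc$ (see [Vyb2, 4.2.6]), which is now covered by the general theory of highest weight hearts [BoBo, CW]. On that route the simple objects, their Ext algebra and the duality theorem are still needed.

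\pt{3}
We begin instead with a formula for the duality. Write $\operatorname{St}(v)$ for the open star of a vertex $v$, and for a simplex $\tau$ put
\[
V_\tau=\bigcap_{v\in\tau}\operatorname{St}(v)\quad\text{if }\delta(\tau)\ge0,
\qquad\qquad
V_\tau=\bigcup_{v\in\tau}\operatorname{St}(v)\quad\text{if }\delta(\tau)\le0 .
\]
The sections of a sheaf over the sets $V_\tau$ form a $B$-module. Call this functor $\Phi$. Each $V_\tau$ meets each closed simplex in a convex set, and this makes it easy to check that $R\Phi$ is an equivalence on the whole constructible derived category. Two short arguments then finish the proof. The first shows that $R\Phi$ identifies perverse sheaves with linear complexes of injectives, which gives Theorem C. The second shows that suitably shifted simple modules come from perverse sheaves, which gives Theorem D.

No result of [Pol], [Vyb1] or [Vyb2] is assumed. We do not use intermediate extensions, mixed or highest weight categories, realization functors, or the Koszul duality theorem. Apart from elementary homological algebra, we use only the textbook sheaf theory listed in 1.3.1 and the fact that Koszul algebras are quadratic.

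\pt{4}
Several ingredients have earlier sources. The objects $\bE_\sigma$ of Chapter 3 are shifts of the simple perverse sheaves found by Polishchuk, and Lemma 3.2.2 is a form of his Ext computation [Pol, 1.1, 1.2]. Passing from such a collection to a derived equivalence is the idea of tilting theory [Bon]. Linear complexes as the core of a $t$-structure appear in [BGSo, 2.13], [MOS] and [Sch]. The idea of exploiting the perversity of both the $!$- and the $*$-extension from a stratum is that of [BGSo, 3.2, 3.3] and [BBM, 1.5]; see also [CW]. Section 2.2 is a condensed variant of Vybornov's argument. What we add is the functor $\Phi$, which we have not found in the literature, and the short route to the theorems that it provides.

\pt{5}
Chapter 1 fixes the definitions. In Chapter 2 the two categories of ordinary sheaves are identified with representations of a partially ordered set. Chapter 3 treats the functor $R\Phi$. The three theorems are proved in Chapter 4. The compatibility with Verdier duality [Vyb2, Theorem E] is a separate result, and we do not discuss it.

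\pt{6}
The field $\F$ is arbitrary, and $X$ need not be connected. Modules are left modules, and $\md C$ is the category of finite dimensional $C$-modules. Sheaves in the categories named above have finite dimensional stalks. The dual of a vector space $W$ is $W^*$. A set of objects \emph{generates} a triangulated category if every object is obtained from it by finitely many shifts and cones.

\section*{Chapter 1. Preliminaries}

\sct{1.1. Perversities and the order on simplices}

\pt{1.1.1}
We regard a simplex $\sigma$ as a set of vertices. Its open geometric simplex, closed geometric simplex and barycenter are $|\sigma|$, $\overline\sigma$ and $b_\sigma$. Two simplices are \emph{incident} if one contains the other.

A \emph{cellular perversity} is a function $\delta:\mathbb Z_{\ge0}\to\mathbb Z$ with $\delta(0)=0$ that maps each set $\{0,\dots,k\}$ bijectively onto a set of consecutive integers. The associated perversity in the sense of [BBD] is $p(k)=-\max_{i\le k}\delta(i)$. Put $p(\sigma)=p(\dim\sigma)$, and call $\delta(\sigma)=\delta(\dim\sigma)$ the \emph{level} of $\sigma$. The simplices of level $0$ are the vertices. Since $\delta(k)$ is an endpoint of $\delta(\{0,\dots,k\})$, we have
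\begin{equation}\label{p}
-p(\sigma)=\delta(\sigma)\ \text{ if }\delta(\sigma)\ge0,\qquad
-p(\sigma)=\delta(\sigma)+\dim\sigma\ \text{ if }\delta(\sigma)\le0 .
\end{equation}
Also $0\le p(\tau)-p(\sigma)\le\dim\sigma-\dim\tau$ whenever $\tau\subseteq\sigma$.

Let $Q$ be the quiver on the set of simplices with one arrow $\sigma\to\tau$ for each incident pair such that $\delta(\sigma)=\delta(\tau)+1$. Write $\tau\le\sigma$ if there is a path from $\sigma$ to $\tau$. The resulting partially ordered set is $\Lambda$.

\begin{stmt}{1.1.2. Lemma}
{\rm(a)} If $\delta(\tau),\delta(\sigma)\ge0$, then $\tau\le\sigma$ if and only if $\tau\subseteq\sigma$.

{\rm(b)} If $\delta(\tau),\delta(\sigma)\le0$, then $\tau\le\sigma$ if and only if $\tau\supseteq\sigma$.

{\rm(c)} If $\delta(\tau)\le0\le\delta(\sigma)$, then $\tau\le\sigma$ if and only if $\tau\cap\sigma\ne\emptyset$.

In particular, incident simplices are comparable.
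\end{stmt}

\begin{proof}
As $k$ increases, the nonnegative values of $\delta(k)$ occur in the order $0,1,2,\dots$ and the nonpositive ones in the order $0,-1,-2,\dots$. So an arrow between nonnegative levels leads to a smaller simplex, and an arrow between nonpositive levels leads to a larger one. Conversely, an inclusion as in (a) or (b) is refined to a path by inserting simplices of the required intermediate dimensions. A path as in (c) passes through a vertex, so (c) follows from (a) and (b).
\end{proof}

\sct{1.2. Algebras and linear complexes}

\pt{1.2.1}
The algebra $A$ is the path algebra of $Q$ subject to the relations that, for all $\sigma$ and $\tau$, the paths of length two from $\sigma$ to $\tau$ have sum zero. The algebra $B$ is the path algebra of $Q^{\rm op}$ subject to the relations that paths of length two with the same ends are equal. The two spaces of relations are the annihilators of each other, so $A$ and $B$ are quadratic dual. We write $e_\sigma$ for the idempotent at $\sigma$, and $M(\sigma)=e_\sigma M$ for a module $M$.

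Let $B'$ be the quotient of $B$ in which paths of any length with the same ends are equal. The map $B\to B'$ is bijective in degrees at most two, and we shall see in 4.2.2 that $B=B'$. The category $\RR=\md B'$ consists of the functors $N$ from $\Lambda$ to finite dimensional vector spaces, with maps $N(\tau)\to N(\sigma)$ for $\tau\le\sigma$. All three algebras have finite global dimension, because $Q$ has no oriented cycles.

\pt{1.2.2}
Let $C$ be $A$ or $B'$, graded by path length. It is \emph{Koszul} if each simple module, placed in degree $0$, has a graded projective resolution whose $i$-th term is generated in degree $i$. It suffices to check the following condition:
\begin{equation}\label{kos}
\text{$\Ext^i_C$ from the simple module at $\sigma$ to the one at $\tau$ vanishes for $i\ne|\delta(\sigma)-\delta(\tau)|$.}
\end{equation}
Indeed, consider the minimal graded resolution of the simple module at $\sigma$. A summand $Ce_\tau$ occurs in its $i$-th term only if this $\Ext^i$ is nonzero. Such a summand is generated in degree $|\delta(\sigma)-\delta(\tau)|$, since every path from $\sigma$ to $\tau$ has this length.

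\pt{1.2.3}
Let $L_\sigma\in\RR$ be the simple object at $\sigma$. Let $I_\sigma\in\RR$ be equal to $\F$ on $\{\tau:\tau\le\sigma\}$, with identity maps, and to zero elsewhere. Then
\begin{equation}\label{inj}
\Hom(N,I_\sigma)=N(\sigma)^* .
\end{equation}
The $I_\sigma$ are thus the indecomposable injectives, and $\DD(\RR)$ is the homotopy category of bounded complexes of their finite sums. The space $\Hom(I_\sigma,I_\tau)$ is spanned by the natural projection if $\tau\le\sigma$, and is zero otherwise.

Call a complex \emph{linear} if its term in degree $i$ is a finite sum of objects $I_\sigma$ with $\delta(\sigma)=-i$. An $A$-module $M$ gives the linear complex
\[
(K'M)^i=\bigoplus_{\delta(\sigma)=-i}M(\sigma)\otimes I_\sigma .
\]
The component of its differential along an arrow $\sigma\to\tau$ is the tensor product of $M(\sigma)\to M(\tau)$ and $I_\sigma\to I_\tau$. Replacing the injectives $I_\sigma$ by the projectives $Be_\sigma$ gives a complex $KM$. Both functors are exact, and extend to bounded derived categories by taking total complexes. These are the Koszul duality functors of [BGSo, 2.12], in the form used in [Vyb2, 4.2.7--4.2.9].

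\begin{stmt}{1.2.4. Lemma}
The functor $K'$ is an equivalence from $\md A$ to the full subcategory of linear complexes in $\DD(\RR)$.
\end{stmt}

\begin{proof}
By the description of $\Hom(I_\sigma,I_\tau)$, a map $d$ of degree $1$ on a graded object of the above form amounts to linear maps $M(\sigma)\to M(\tau)$ along the arrows of $Q$. The equation $d^2=0$ is the list of relations of $A$. A map of degree $0$ between two such objects amounts to linear maps $M(\sigma)\to M'(\sigma)$, and it commutes with $d$ exactly when it is $A$-linear. There are no nonzero maps of degree $-1$, hence no nonzero homotopies.
\end{proof}

\sct{1.3. Sheaves on a simplicial complex}

\pt{1.3.1}
A sheaf is \emph{constructible} if it is constant of finite rank on each open simplex. The bounded complexes with constructible cohomology form a full subcategory $\Dc$ of the derived category of sheaves. Let $j_\sigma:|\sigma|\to X$ be the inclusion. For a locally closed $Y\subseteq X$, let $\FF_Y$ be the constant sheaf of rank one on $Y$, extended by zero. Besides the usual adjunctions and base change, we use the following standard facts.

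\smallskip
(i) The sections of a constructible sheaf over the open star of $\sigma$ map isomorphically to its stalk at any point of $|\sigma|$ [KS, 8.1.4].

(ii) The constant sheaf on a nonempty, locally closed, convex set has cohomology $\F$, in degree $0$. Hence $Rj_{\sigma*}\F=\FF_{\overline\sigma}$, and the stalk at $b_\sigma$ identifies the bounded complexes on $|\sigma|$ having constant cohomology with the bounded derived category of vector spaces.

(iii) The dualizing complex of the closed simplex $\overline\sigma$ is isomorphic to $\FF_{|\sigma|}[\dim\sigma]$. It represents the functor $H^0(\overline\sigma;-)^*$, and its $!$-restriction to an open face $|\tau|$ is $\F[\dim\tau]$ (Verdier duality [KS, Chapter III]).

(iv) The conditions $H^i(j_\sigma^*\bS)=0$ for $i>p(\sigma)$, and $H^i(j_\sigma^!\bS)=0$ for $i<p(\sigma)$, imposed for all $\sigma$, define the two halves of a $t$-structure on $\Dc$ [BBD, 2.1]. Its core is by definition $\Mc$. Like any core, it is closed under extensions.

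\smallskip
By (ii) and (iii) there are isomorphisms, natural in $\bS\in\Dc$,
\begin{equation}\label{dual}
\Hom(\bS,\FF_{\overline\sigma})\simeq H^0(\bS_{b_\sigma})^*,\qquad
\Hom(\bS,\FF_{|\sigma|}[\dim\sigma])\simeq H^0(\overline\sigma;\bS)^* .
\end{equation}
The filtration of $X$ by skeleta exhibits any $\bS\in\Dc$ as an iterated extension of the complexes $j_{\sigma!}j_\sigma^*\bS$. So the sheaves $\FF_{|\sigma|}$ generate $\Dc$. By induction on dimension, so does any family that contains, for each $\sigma$, a shift of $\FF_{|\sigma|}$ or of $\FF_{\overline\sigma}$.

\begin{stmt}{1.3.2. Lemma}
Both $\FF_{\overline\sigma}[-p(\sigma)]$ and $\FF_{|\sigma|}[-p(\sigma)]$ are perverse, for every $\sigma$.
\end{stmt}

\begin{proof}
Only the conditions along a proper face $\tau$ of $\sigma$ need checking. For the first complex, $j_\tau^!$ vanishes by (ii), and $j_\tau^*$ lies in degree $p(\sigma)\le p(\tau)$. For the second, $j_\tau^*$ vanishes, and by (iii) $j_\tau^!$ lies in degree $p(\sigma)+\dim\sigma-\dim\tau\ge p(\tau)$.
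\end{proof}

\section*{Chapter 2. Perverse topology and perverse simplices}

\sct{2.1. $\SH(\TT(X,-\delta))\simeq\RR$}

\pt{2.1.1}
The perverse topology $\TT(X,-\delta)$ has as a base the sets $U_\tau=\bigcup_{\sigma\ge\tau}|\sigma|$. The set $U_\tau$ is the smallest neighborhood of each point of $|\tau|$, so the sections of a sheaf over $U_\tau$ form its stalk at such a point.

A sheaf $\bS$ gives the functor $\tau\mapsto\bS(U_\tau)$. A functor $N\in\RR$ gives the sheaf $U\mapsto\varprojlim_{|\sigma|\subseteq U}N(\sigma)$, whose value on $U_\tau$ is $N(\tau)$. The natural map from $\bS$ to the sheaf built from $\tau\mapsto\bS(U_\tau)$ is bijective on stalks. Hence the two constructions are quasi-inverse equivalences.

\sct{2.2. $\SH_c(X,-\delta)\simeq\RR$}

\pt{2.2.1}
The simplices of the barycentric subdivision $\hat X$ are the \emph{flags}, that is, the nonempty sets $c$ of pairwise incident simplices of $X$. Let $t(c)$ be the member of $c$ of highest level. By Lemma 1.1.2, $c\subseteq c'$ implies $t(c)\le t(c')$. The \emph{perverse simplex} ${}^\delta\sigma$ is the union of the open simplices $|c|$ with $t(c)=\sigma$. It is connected, contains $b_\sigma$, and lies in the open star of $b_\sigma$ in $\hat X$. The category $\SH_c(X,-\delta)$ consists of the sheaves on $X$, in its usual topology, that are constant of finite rank on each ${}^\delta\sigma$.

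Order the flags by inclusion, and declare the upward closed sets open. As in 2.1.1, sheaves on this finite space are functors $T$ on flags. Let $q$ be the continuous map from $X$ to this space that sends $|c|$ to $c$. By 1.3.1(i), the maps $T\to q_*q^*T$ and $q^*q_*\bS\to\bS$ are bijective on stalks when $T$ is finite dimensional and $\bS$ is constructible on $\hat X$. We may therefore identify constructible sheaves on $\hat X$ with such functors, $T(c)$ being the sections over the open star of $c$.

\begin{stmt}{2.2.2. Lemma}
The functor $N\mapsto N\circ t$ is an equivalence $\RR\to\SH_c(X,-\delta)$.
\end{stmt}

\begin{proof}
The sheaf $N\circ t$ is a pullback along $tq:X\to\Lambda$, so it is constant on the fibers ${}^\delta\sigma$. A morphism $N\circ t\to N'\circ t$ has the same component at $c$ as at $\{t(c)\}$. It is thus a family of maps $N(\sigma)\to N'(\sigma)$ compatible with all incident pairs. These pairs generate the order, so the functor is fully faithful.

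Now let $T\in\SH_c(X,-\delta)$. Put $N(\sigma)=T(\{\sigma\})$, and for $\sigma\in c$ let $r_c^\sigma:N(\sigma)\to T(c)$ be the structure map. It is invertible when $\sigma=t(c)$, because the sections of a constant sheaf on the connected set ${}^\delta\sigma$ map isomorphically to each stalk. For incident $\tau\le\sigma$ put $n_{\sigma\tau}=(r^\sigma_{\{\sigma,\tau\}})^{-1}r^\tau_{\{\sigma,\tau\}}$. Then
\begin{equation}\label{r}
r_c^\sigma\, n_{\sigma\tau}=r_c^\tau\qquad\text{for every flag $c$ containing $\sigma$ and $\tau$.}
\end{equation}
If $\tau\le\rho\le\sigma$ are pairwise incident, we apply this to $c=\{\tau,\rho,\sigma\}$ and cancel $r_c^\sigma$, obtaining
\begin{equation}\label{n}
n_{\sigma\rho}\,n_{\rho\tau}=n_{\sigma\tau}.
\end{equation}
By Lemma 1.1.2, this makes $N$ a functor on the levels $\ge0$, and also on the levels $\le0$.

Suppose that $\tau\le\sigma$ and $\delta(\tau)\le0\le\delta(\sigma)$. Let $v$ be a vertex of the simplex $\mu=\sigma\cap\tau$. Then
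\[
n_{\sigma v}\,n_{v\tau}=n_{\sigma\mu}\,n_{\mu\tau},
\]
since by \eqref{n} both sides equal $n_{\sigma\mu}n_{\mu v}n_{v\tau}$ if $\delta(\mu)\ge0$, and both equal $n_{\sigma v}n_{v\mu}n_{\mu\tau}$ if $\delta(\mu)\le0$. So the left side is independent of $v$, and it equals $n_{\sigma\tau}$ when $\sigma$ and $\tau$ are incident. We take it as the definition of $n_{\sigma\tau}$ in general.

It remains to check \eqref{n} for $\tau\le\rho\le\sigma$ with $\delta(\tau)<0<\delta(\sigma)$. By Lemma 1.1.2 the three simplices have a common vertex $v$. If $\delta(\rho)\ge0$, then $n_{\sigma\rho}n_{\rho\tau}=n_{\sigma\rho}n_{\rho v}n_{v\tau}=n_{\sigma v}n_{v\tau}$. If $\delta(\rho)\le0$, then $n_{\sigma\rho}n_{\rho\tau}=n_{\sigma v}n_{v\rho}n_{\rho\tau}=n_{\sigma v}n_{v\tau}$. Thus $N\in\RR$, and by \eqref{r} the maps $r_c^{t(c)}$ form an isomorphism $N\circ t\to T$.
\end{proof}

\section*{Chapter 3. Unions and intersections of stars}

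\sct{3.1. The functor $\Phi$}

\pt{3.1.1}
Let $x_v$ be the barycentric coordinates of a point $x\in X$. To a simplex $\tau$ we attach an open set $V_\tau$ and a compact subset $Z_\tau\subseteq V_\tau$:
\[
\begin{array}{lll}
V_\tau=\{x: x_v>0\text{ for all }v\in\tau\},\quad & Z_\tau=\{b_\tau\},\quad &\text{if }\delta(\tau)\ge0;\\[3pt]
V_\tau=\{x: x_v>0\text{ for some }v\in\tau\},\quad & Z_\tau=\overline\tau, &\text{if }\delta(\tau)\le0.
\end{array}
\]
The two rules agree on vertices. By Lemma 1.1.2, $\tau\le\sigma$ implies $V_\tau\supseteq V_\sigma$. So
\[
\Phi(\bS)(\tau)=\Gamma(V_\tau;\bS)
\]
defines a left exact functor from all sheaves on $X$ to all $B'$-modules. Its derived functor satisfies $H^i(R\Phi\,\bS)(\tau)=H^i(V_\tau;\bS)$.

\begin{stmt}{3.1.2. Lemma}
For $\bS\in\Dc$, the restriction $H^*(V_\tau;\bS)\to H^*(Z_\tau;\bS)$ is an isomorphism of finite dimensional spaces.
\end{stmt}

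\begin{proof}
It suffices to treat the generators $\bS=\FF_{\overline\sigma}$. The subsets $V_\tau\cap\overline\sigma$ and $Z_\tau\cap\overline\sigma$ of $\overline\sigma$ are convex, and they are both empty or both nonempty.
\end{proof}

The complexes of $B'$-modules with finite dimensional total cohomology form a category equivalent to $\DD(\RR)$. We thus have a triangulated functor $R\Phi:\Dc\to\DD(\RR)$.

\sct{3.2. $\Dc\simeq\DD(\RR)$}

\pt{3.2.1}
Put
\[
\bE_\sigma=\FF_{\overline\sigma}\ \text{ if }\delta(\sigma)\ge0,\qquad
\bE_\sigma=\FF_{|\sigma|}[\dim\sigma]\ \text{ if }\delta(\sigma)\le0 .
\]
These objects generate $\Dc$, by 1.3.1. By \eqref{p} and Lemma 1.3.2, each $\bE_\sigma[\delta(\sigma)]$ is perverse. The two isomorphisms \eqref{dual} now take the single form
\begin{equation}\label{E}
\Hom(\bS,\bE_\sigma)\simeq H^0(Z_\sigma;\bS)^* .
\end{equation}

\begin{stmt}{3.2.2. Lemma}
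$R\Phi\,\bE_\sigma\simeq I_\sigma$.
\end{stmt}

\begin{proof}
The cohomology $H^*(X;\bE_\sigma)$ is $\F$, in degree $0$. By Lemma 3.1.2 it is enough to show that it restricts isomorphically to $H^*(Z_\tau;\bE_\sigma)$ when $\tau\le\sigma$, and that the latter vanishes otherwise.

If $\delta(\sigma)\ge0$, then $H^*(Z_\tau;\bE_\sigma)=H^*(Z_\tau\cap\overline\sigma)$. The set $Z_\tau\cap\overline\sigma$ is convex, and by Lemma 1.1.2(a),(c) it is nonempty exactly when $\tau\le\sigma$.

If $\delta(\sigma)<0$, then $H^*(Z_\tau;\bE_\sigma)=H_c^{*+\dim\sigma}(Z_\tau\cap|\sigma|)$. The set $Z_\tau\cap|\sigma|$ is all of $|\sigma|$ if $\delta(\tau)\le0$ and $\tau\supseteq\sigma$, and is empty otherwise. By Lemma 1.1.2(b), the first alternative means that $\tau\le\sigma$.
\end{proof}

\begin{stmt}{3.2.3. Theorem}
The functor $R\Phi:\Dc\to\DD(\RR)$ is an equivalence.
\end{stmt}

\begin{proof}
By \eqref{inj}, Lemma 3.1.2 and \eqref{E}, we have maps, natural in $\bS\in\Dc$,
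\[
\Hom(\bS,\bE_\sigma)\xrightarrow{\,R\Phi\,}\Hom(R\Phi\,\bS,I_\sigma)
\simeq H^0(V_\sigma;\bS)^*\simeq H^0(Z_\sigma;\bS)^*\simeq\Hom(\bS,\bE_\sigma).
\]
By Yoneda's lemma the composite is induced by an endomorphism of $\bE_\sigma$. Take $\bS=\bE_\sigma$. The three isomorphisms show that $\operatorname{End}\bE_\sigma$ has dimension one, and the first map sends the identity to the identity of $I_\sigma$. So the endomorphism is a nonzero scalar, and the first map is bijective for every $\bS$.

Since the $\bE_\sigma$ generate $\Dc$, the five lemma shows that $R\Phi$ is fully faithful. It is essentially surjective because the $I_\sigma$ generate $\DD(\RR)$.
\end{proof}

\section*{Chapter 4. Perverse sheaves and Koszul duality}

\sct{4.1. Proof of Theorem C}

\medskip
Transport the perverse $t$-structure to $\DD(\RR)$ by $R\Phi$. We denote the result by $({}^p\mathcal D^{\le0},{}^p\mathcal D^{\ge0})$, and call the objects of its core perverse.

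\begin{stmt}{4.1.1. Lemma}
An object of $\DD(\RR)$ is perverse if and only if it is isomorphic to a linear complex.
\end{stmt}

\begin{proof}
The objects $I_\sigma[\delta(\sigma)]$ are perverse, by 3.2.1 and 3.2.2. A linear complex is an iterated extension of them, so it is perverse.

Conversely, represent a perverse object by a bounded complex $J$ of finite sums of the $I_\sigma$. A nonzero component $I_\sigma\to I_\sigma$ of the differential is invertible, and allows us to split off a contractible complex. So we may assume that every nonzero component $I_\sigma\to I_\tau$ has $\delta(\tau)<\delta(\sigma)$. The summands $I_\sigma\subseteq J^i$ with $i+\delta(\sigma)\le m$ then form a subcomplex $J_m$, and $(J_m/J_{m-1})[m]$ is linear, hence perverse. It follows that $J_m\in{}^p\mathcal D^{\le m}$ and $J/J_m\in{}^p\mathcal D^{\ge m+1}$. Thus the $J_m$ are the perverse truncations of $J$. Since $J$ is perverse, it is isomorphic to the linear complex $J_0/J_{-1}$.
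\end{proof}

\pt{4.1.2}
Theorem 3.2.3, Lemma 4.1.1 and Lemma 1.2.4 together give the following.

\begin{stmt}{Theorem C}
There is an equivalence $\Sigma:\Mc\to\md A$ such that $K'\Sigma(\bS)\simeq R\Phi\,\bS$, naturally in $\bS\in\Mc$.
\end{stmt}

\noindent\emph{Remark.}
The functor of [Vyb2, 4.2.5] takes the multiplicity spaces of the simple objects in the graded pieces of the weight filtration. For an $A$-module $M$ this filtration is $W_kM=\bigoplus_{\delta(\sigma)\le k}M(\sigma)$, and the multiplicity spaces are the $M(\sigma)$. So that functor agrees with $\Sigma$, up to the choice of an identification of its endomorphism algebra with $A$.

\sct{4.2. Proof of Theorems B and D}

\medskip
Put $P_\tau=L_\tau[\delta(\tau)]\in\DD(\RR)$. By \eqref{inj}, $\Hom(L_\tau,I_\sigma)$ is $\F$ for $\sigma=\tau$ and zero otherwise. Hence, naturally in $M\in\md A$,
\begin{equation}\label{P}
\Hom(P_\tau,K'M[i])=\begin{cases}M(\tau),&i=0,\\0,&i\ne0.\end{cases}
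\end{equation}

\begin{stmt}{4.2.1. Lemma}
The object $P_\tau$ is perverse, and $P_\tau\simeq K'(Ae_\tau)$.
\end{stmt}

\begin{proof}
Write $P_\tau\simeq R\Phi\,\bS$. By \eqref{P} and Theorem C, $\Hom(\bS,\bT[i])=0$ for every perverse sheaf $\bT$ and every $i\ne0$. Take $\bT=\FF_{\overline\sigma}[-p(\sigma)]$, which is perverse by Lemma 1.3.2. Then \eqref{dual} shows that $j_\sigma^*\bS$ is concentrated in degree $p(\sigma)$. So $\bS$ is an iterated extension of the objects $\FF_{|\sigma|}[-p(\sigma)]$. These are also perverse by Lemma 1.3.2, and therefore $\bS$ is perverse.

Thus $P_\tau\simeq K'\Sigma(\bS)$. By \eqref{P} and Lemma 1.2.4, the module $\Sigma(\bS)$ represents the functor $M\mapsto M(\tau)$, so it is $Ae_\tau$.
\end{proof}

\pt{4.2.2}
By Lemma 4.2.1 and \eqref{P}, the space
\[
\Ext^i_{B'}(L_\sigma,L_\tau)=\Hom\bigl(P_\sigma,\,K'(Ae_\tau)[i+\delta(\sigma)-\delta(\tau)]\bigr)
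\]
vanishes unless $i=\delta(\tau)-\delta(\sigma)$. So $B'$ is Koszul, by \eqref{kos}. A Koszul algebra is quadratic, that is, it is generated in degree one over its degree zero part with relations generated in degree two [BGSo, 2.3.3]. Hence $B=B'$ and $\RR=\md B$. Together with 2.1.1 and Lemma 2.2.2, this proves Theorem B.

\pt{4.2.3}
Consider $K':\DD(\md A)\to\DD(\RR)$. For $M\in\md A$, the map
\[
\Hom(Ae_\tau,M[i])\longrightarrow\Hom(K'(Ae_\tau),K'M[i])
\]
is bijective for $i=0$ by Lemma 1.2.4. For $i\ne0$ both sides vanish, the right one by Lemma 4.2.1 and \eqref{P}. The projectives $Ae_\tau$ generate $\DD(\md A)$, so $K'$ is fully faithful. Their images are shifts of the simple objects $L_\tau$, which generate $\DD(\RR)$. So $K'$ is an equivalence.

The functor $K'$ sends the simple $A$-module $S_\sigma$ at $\sigma$ to $I_\sigma[\delta(\sigma)]$. Therefore
\[
\Ext^i_A(S_\sigma,S_\tau)=\Hom\bigl(I_\sigma,I_\tau[i+\delta(\tau)-\delta(\sigma)]\bigr)
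\]
vanishes unless $i=\delta(\sigma)-\delta(\tau)$, and $A$ is Koszul by \eqref{kos}.

Finally, $\Hom(Be_\sigma,Be_\tau)$ is spanned by the natural inclusion if $\tau\le\sigma$, and is zero otherwise. Sending $I_\sigma$ to $Be_\sigma$, and projections to inclusions, is thus an equivalence from the injective $B$-modules to the projective ones. Applied termwise it gives an autoequivalence of $\DD(\md B)$, which carries $K'$ to $K$. So $K$ is an equivalence too. Composing with the equivalences of Theorems B and C, we arrive at the main result.

\begin{stmt}{Theorem D}
The quadratic dual algebras $A$ and $B$ are Koszul, and $K$ and $K'$ are equivalences $\DD(\md A)\to\DD(\md B)$. Each of them induces equivalences of triangulated categories from $\DD(\Mc)$ to $\DD(\SH(\TT(X,-\delta)))$ and to $\DD(\SH_c(X,-\delta))$.
\end{stmt}

\sct{4.3. Properties of the duality}

\medskip
Three further statements recorded in [Vyb2] can be read off from the proof.

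\pt{4.3.1}
The composite $(R\Phi)^{-1}\circ K'\circ\DD(\Sigma)$ is an equivalence $\DD(\Mc)\to\Dc$ that extends the inclusion of $\Mc$. This equivalence is due to MacPherson and Polishchuk [Pol, 4.2].

\pt{4.3.2}
By Lemma 3.1.2, $R\Phi\,\FF_X$ is the constant functor $\underline\F\in\RR$. So $H^i(X;\bS)=\Hom(\underline\F,K'\Sigma(\bS)[i])$ for perverse $\bS$. By \eqref{inj}, the hypercohomology of $\bS$ is therefore computed by the complex of global sections of $K'\Sigma(\bS)$, whose $i$-th term is $\bigoplus_{\delta(\sigma)=-i}\Sigma(\bS)(\sigma)$. See [CW] for another derivation.

\pt{4.3.3}
Regard $K'\Sigma(\bS)$ as a complex in $\SH_c(X,-\delta)$. Its $i$-th term is supported on the subcomplex of $\hat X$ formed by the flags whose members all have level at most $-i$. The members of a flag have distinct levels, and in a subcomplex $Y\subseteq X$ of dimension at most $m$ all levels are at least $-p(m)-m$. So the support meets $Y$ in dimension at most $m+p(m)-i$. Applied to the closed sets of a stratification refined by the triangulation, this is the allowability, in the sense of [GM], asserted in [Vyb2, Corollary D3].

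\end{document}
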